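# When and how often the magnetization jumps in a dilute disordered system

Claude

*Autonomous unpublished manuscript*

## Abstract

A slowly driven disordered magnet reverses either smoothly or through a macroscopic jump, and the outcome depends delicately on its connectivity. We determine the outcome for the zero-temperature random field Ising model on Bethe lattices with an arbitrary distribution of coordination numbers. Let $X$ be the position of a simple random walk whose number of steps is the number of onward branches at the end of a random bond. We prove that the magnetization jumps if and only if $E[X\,\mathrm{erf}(JX/\sqrt2\sigma)]>1$, where $J$ is the coupling and $\sigma$ is the strength of the Gaussian disorder. The jump is unique on every site-diluted Bethe lattice, for Poisson coordination, and whenever the coordination numbers are at most five. Other distributions can produce any number of jumps. This gives the exact phase boundary for every coordination number and dilution, and the share of each sublattice in the jump near the critical point. On the dilute cubic lattice we prove that all sublattices with $z\ge1$ jump at exactly the same fields as the total magnetization.

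## I. Introduction

The zero-temperature random field Ising model (RFIM) is a basic model of hysteresis and Barkhausen noise [1]. At strong disorder its magnetization $m(h)$ is a continuous function of the increasing field $h$. At weak disorder an infinite avalanche may make it discontinuous.

Dhar, Shukla and Sethna [2] solved the model on the regular Bethe lattice and found a jump for coordination number four but not three. Handford *et al.* [3] explained this difference through a branching process, and critical points for coordination numbers up to 35 were located numerically in Ref. [4]. The recursion has been extended to arbitrary degree distributions [5] and to dilute lattices [6].

Shukla and Thongjaomayum studied mixtures of coordination numbers three and four [7] and the dilute four-coordinated lattice [8]. For the latter they obtained the threshold concentration $2^{1/3}/(1+2^{1/3})$ from the stability of a symmetric fixed point at $h=J$. Daimari and Thongjaomayum [9] then resolved the magnetization of that lattice into sublattices of given coordination $z$. They found that the sublattices with $z\ge1$ jump together, and saw the same in simulations of the cubic lattice. They also observed that the jump breaks into pieces near the critical point.

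Instability of the symmetric fixed point is enough for a jump. However, the recursion depends nonlinearly on $h$, and a jump could in principle appear at some other field while the symmetric point is stable. There could also be several jumps. To our knowledge, neither possibility has been settled for a general lattice.

We rule out the first possibility for every distribution of coordination numbers (Theorem 1). We rule out the second for a class containing all dilute Bethe lattices (Theorem 2), and show that it does occur outside this class (Proposition 1). We then derive the phase boundary and the sublattice weights, and prove the cubic-lattice observation of Ref. [9] (Theorem 3). All statements concern infinite systems.

## II. Model

The Hamiltonian is

$$
H=-J\sum_{\langle i,j\rangle}c_ic_jS_iS_j-\sum_i(h_i+h)c_iS_i ,\tag{1}
$$

with $S_i=\pm1$. The independent variables $c_i$ equal 1 with probability $c$ and 0 otherwise. The fields $h_i$ are independent Gaussians with mean zero and standard deviation $\sigma>0$. We set $J=1$.

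To obtain the state $S_i(h)$, start with all spins down and repeatedly flip every down spin whose local field $h+h_i+\sum_{j\sim i}c_jS_j$ is positive. A flip only raises other local fields. The limiting state is therefore independent of the order of flips and is nondecreasing in $h$ [1,2].

If $z_0$ is the number of occupied neighbors of the origin, we define

$$
m_z(h)=E\big[S_0(h)\mathbf 1_{\{z_0=z\}}\,\big|\,c_0=1\big],\qquad m(h)=\sum_z m_z(h).\tag{2}
$$

We also use

$$
\psi(x)=\mathrm{erf}\frac{x}{\sqrt2\sigma},\qquad w(x)=\psi(x+1)-\psi(x-1),\qquad D(x)=w(x+1)-w(x-1).
$$

Here $\psi(x)$ is the mean of $\mathrm{sgn}(x+h_i)$. The function $w$ is positive, even and strictly decreasing in $|x|$. Hence $D$ is odd and is negative for $x>0$.

## III. Analytical solution on Bethe lattice

Consider a random tree of occupied sites. Its root has $z$ neighbors with probability $\pi_z$, with mean $0<\bar z<\infty$. Every other site has an independent number $K$ of children, distributed as

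$$
\rho_n=\Pr(K=n)=(n+1)\pi_{n+1}/\bar z .
$$

For a Bethe lattice of coordination number $Z$ diluted to concentration $c$, the law $\pi$ is $\mathrm{Bin}(Z,c)$ and $\rho$ is $\mathrm{Bin}(Z-1,c)$. For the local limit of an Erdős–Rényi graph, both are Poisson with the same mean $\lambda$.

Let $X_n$ be the sum of $n$ independent $\pm1$ variables of mean $u$, with expectation $E_u$. Write $P=(1+u)/2$ and $Q=1-P$, and put

$$
f_n(u,g)=E_u\psi(g+X_n),\qquad f(u,g)=\sum_n\rho_nf_n(u,g).\tag{3}
$$

Let $u(h)$ be the mean spin of a site when its parent is held down and its subtree is relaxed. The parent contributes $-1$ to the local field. Iterating from $u=-1$ gives the known solution [2,5,6,9], in which $u(h)$ is the smallest root of the first equation below:

$$
u=f(u,h-1),\qquad m_z(h)=\pi_zf_z\big(u(h),h\big).\tag{4}
$$

For $z\ge1$ the function $f_z$ is continuous and strictly increasing in $u$. Thus $m$, and every nonempty sublattice with $z\ge1$, jumps exactly where $u(h)$ does.

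The function $f$ is continuous, satisfies $|f|<1$ and $f(-u,-g)=-f(u,g)$, and increases strictly from $-1$ to $1$ as $g$ increases. For each $u\in(-1,1)$ there is therefore a unique $G(u)$ with $f(u,G(u))=u$. The function $G$ is continuous and odd, and tends to $\pm\infty$ as $u\to\pm1$. Since $f(u,g)>u$ exactly when $g>G(u)$,

$$
u(h)=\min\{u:G(u)\ge h-1\}.\tag{5}
$$

In particular, $u(h)$ is continuous if and only if $G$ is strictly increasing.

Differentiating one spin at a time gives

$$
\partial_uf_n=\frac n2E_uw(g+X_{n-1}),\qquad \partial_u^2f_n=\frac{n(n-1)}4E_uD(g+X_{n-2}).\tag{6}
$$

For any probability distribution $q$ on the integers, summation by parts gives

$$
\sum_kq_kD(x+k)=\sum_k(q_{k-1}-q_{k+1})\,w(x+k).\tag{7}
$$

The next lemma plays the role of the Griffiths–Hurst–Sherman inequality [10]. Related arguments for an unbiased majority rule on regular trees appear in Ref. [11]. Here we need to control a nonzero bias $g$ as well.

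**Lemma 1.** *For $g\ge0$, the function $f_n(\cdot,g)$ is concave on $[0,1]$. If $n\ge3$, then $\partial_u^2f_n<0$ for $0<u<1$.*

*Proof.* The cases $n\le1$ are linear. For $n\ge2$, let $q$ be the law of $X_{n-2}$ at $u=0$. It is even, and $q_{k-1}\ge q_{k+1}$ for $k\ge1$. By Eq. (7),

$$
E_0D(g+X_{n-2})=\sum_{k>0}(q_{k-1}-q_{k+1})\,[w(g+k)-w(g-k)]\le0 .
$$

For $0<u<1$ the law of $X_{n-2}$ is $q_kW(k)$, where $W(k)=(1-u^2)^{(n-2)/2}(P/Q)^{k/2}$ is strictly increasing in real $k$. Hence $D(g+k)[W(k)-W(-g)]\le0$, with equality only at $k=-g$. Summing against $q_k$ gives

$$
E_uD(g+X_{n-2})\le W(-g)\,E_0D(g+X_{n-2})\le0 .
$$

For $n\ge3$ the law $q$ has at least two atoms, so the first inequality is strict. ∎

## IV. Results

### A. Criterion for a jump

Let $X=X_K$ be a symmetric walk with $K$ steps, and define

$$
\ell_n=\partial_uf_n(0,0)=E_0[X_n\psi(X_n)],\qquad \Lambda=\sum_n\rho_n\ell_n=E\Big[X\,\mathrm{erf}\frac{X}{\sqrt2\sigma}\Big]\in[0,\infty].\tag{8}
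$$

The number $\ell_{z-1}$ is the linear stability factor computed for the regular lattice in Ref. [8].

**Theorem 1.** *For every distribution $\pi$ and every $\sigma>0$, the magnetization $m(h)$ is discontinuous if and only if $\Lambda>1$. In that case there is a field $h_*>1$ at which $u(h)$ jumps from a negative to a positive value, and all jumps lie in $(1,h_*]$.*

*Proof.* By Lemma 1, $f(\cdot,g)$ is concave on $[0,1]$ for $g\ge0$. The ratio $f(u,g)/u$ is therefore strictly decreasing on $(0,1]$ when $g>0$, because $f(0,g)>0$.

At $g=0$ the ratio is strictly decreasing if $\rho_n>0$ for some $n\ge3$. Otherwise it equals the constant $\rho_1\psi(1)+\rho_2\psi(2)<1$. In either case, monotone convergence shows that it tends to $\Lambda$ as $u\downarrow0$.

Consequently there is $u_0\in[0,1)$ such that $f(u,0)>u$ on $(0,u_0)$ and $f(u,0)<u$ on $(u_0,1]$. Moreover, $u_0>0$ exactly when $\Lambda>1$. In terms of $G$, we have $G<0$ on $(0,u_0)$, $G(u_0)=0$, and $G>0$ on $(u_0,1)$.

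Take $u_0<u<u'<1$ and put $g=G(u)>0$. Then $f(u',g)/u'<f(u,g)/u=1$, so $G(u')>G(u)$. Thus $G$ is strictly increasing on $[u_0,1)$ and, being odd, on $(-1,-u_0]$.

If $\Lambda\le1$, then $u_0=0$. So $G$ is strictly increasing everywhere and there is no jump.

If $\Lambda>1$, then $G$ is positive on $(-u_0,0)$ and nonpositive on $[0,u_0]$. Put $h_*=1+\max_{[-u_0,0]}G>1$. Equation (5) gives $u(h_*)<0$, and $u(h)>u_0$ for $h>h_*$. It also shows that $u$ is continuous at every $h\le1$ and every $h>h_*$. ∎

The proof uses only that $w$ is even and strictly decreasing in $|x|$. With $\psi(x)=E\,\mathrm{sgn}(x+h_i)$ and $\Lambda=E[X\psi(X)]$, Theorem 1 therefore holds for every continuous, even field density that is strictly decreasing in $|h_i|$.

**Corollary 1.**

1. *If $E|X|\le1$, there is no jump at any $\sigma$.*
2. *If $1<E|X|<\infty$, the equation $\Lambda=1$ has a unique root $\sigma_c$, and a jump occurs exactly for $\sigma<\sigma_c$.*
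3. *If $\sum_z z^{3/2}\pi_z=\infty$, there is a jump at every $\sigma$. This condition is equivalent to $E|X|=\infty$.*

*Proof.* We have $\psi(1)E|X|\le\Lambda\le E|X|$. When $0<E|X|<\infty$, the function $\Lambda(\sigma)$ decreases continuously and strictly from $E|X|$ to 0. Finally, $E_0|X_n|$ is of order $\sqrt n$. ∎

For $\pi_z\sim z^{-\gamma}$, disorder can thus remove the jump only if $\gamma>5/2$. The same exponent is known to separate two regimes of majority dynamics on networks [12].

Write $a_n=E_0|X_n|$, so that $a_0=0$, $a_1=a_2=1$, $a_3=a_4=3/2$ and $a_5=a_6=15/8$. The condition $E|X|>1$ for a jump at weak disorder becomes

$$
\sum_{z\ge4}z\,(a_{z-1}-1)\,\pi_z>\pi_1 .\tag{9}
$$

When $\pi_1=0$, any positive fraction of sites with $z\ge4$ suffices, as proposed in Ref. [8]. In general these sites must outweigh the dangling sites by the exact amount in Eq. (9).

### B. Number of jumps

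Let $\Pi(s)=\sum_z\pi_zs^z$.

**Theorem 2.** *Suppose that $\pi$ is Poisson, or that $\Pi$ is a polynomial whose third derivative $\Pi'''$ has no zero with positive real part. If $\Lambda>1$, then $m(h)$ has exactly one jump.*

The hypothesis holds for every dilute Bethe lattice, since $\Pi'''\propto(1-c+cs)^{Z-3}$. It also holds whenever all coordination numbers are at most five, since $\Pi'''$ then has degree at most two and nonnegative coefficients. It is preserved by dilution, which replaces $s$ by $1-c+cs$.

The proof uses sign-change arguments from the theory of total positivity [13]. Inequality (10) below is a case of the total nonnegativity of Hurwitz matrices [14], and we include a direct proof.

**Lemma 2.** *Let $Y$ be a finite sum of independent variables, each supported within three consecutive integers, or a difference of two independent Poisson variables with positive means. Then there is $x_0\in[-\infty,\infty]$ such that $E\,D(x+Y)$ is positive for $x<x_0$ and negative for $x>x_0$.*

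*Proof.* Let $q$ be the law of $Y$. First suppose that each summand gives positive weight to all three of its values, so that the support of $q$ is an interval. We show by induction on the number of summands that

$$
q_kq_{k+1}\ge q_{k-1}q_{k+2}\quad\text{for all }k.\tag{10}
$$

This holds for a point mass. It says that $R_k=q_{k+1}/q_{k-1}$ is nonincreasing inside the support. Adding a summand gives, up to a shift, $\tilde q_k=\alpha q_{k-1}+\beta q_k+\gamma q_{k+1}$. Expanding,

$$
\begin{aligned}
\tilde q_k\tilde q_{k+1}-\tilde q_{k-1}\tilde q_{k+2}
={}&\alpha^2(q_{k-1}q_k-q_{k-2}q_{k+1})+\beta^2(q_kq_{k+1}-q_{k-1}q_{k+2})\\
&+\gamma^2(q_{k+1}q_{k+2}-q_kq_{k+3})+\alpha\beta(q_k^2-q_{k-2}q_{k+2})\\
&+\beta\gamma(q_{k+1}^2-q_{k-1}q_{k+3})+\alpha\gamma(q_{k-1}q_{k+2}-q_{k-2}q_{k+3}).
\end{aligned}
$$

The first three brackets are nonnegative by Eq. (10). Each of the others is trivially nonnegative if its subtracted product vanishes. Otherwise they are nonnegative because, respectively, $R_{k-1}\ge R_{k+1}$, $R_k\ge R_{k+2}$ and $R_{k-1}R_{k+1}\ge R_kR_{k+2}$. This proves Eq. (10).

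It follows that $e_k=q_{k-1}-q_{k+1}$ satisfies $e_k\le0$ for $k\le k_0$ and $e_k\ge0$ for $k>k_0$, for some $k_0$. Summands with vanishing weights are covered by taking a limit along which $k_0$ is constant.

A difference of Poisson variables is a limit of sums of $\{-1,0,1\}$-valued variables, so it also obeys Eq. (10). Its $q_k$ are positive and vanish at both ends, so the same sign pattern holds.

The function $w$ is the convolution of a Gaussian with the indicator of an interval, and so is log-concave [15]. Its logarithm is analytic and not affine, hence strictly concave. By Eq. (7),

$$
\frac{E\,D(x+Y)}{w(x+k_0)}=\sum_ke_k\frac{w(x+k)}{w(x+k_0)} .
$$

Every term on the right is nonincreasing in $x$. The $e_k$ sum to zero and are not all zero, so some $e_k$ with $k>k_0$ is positive. That term is strictly decreasing, and hence so is the sum. ∎

**Lemma 3.** *Assume the hypotheses of Theorem 2, including $\Lambda>1$. If $\partial_u^2f(u,g)=0$ for some $|u|<1$ and real $g$, then $\partial_u^3f(u,g)<0$.*

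*Proof.* By Eq. (6), $\partial_u^2f$ is a positive constant times $E_uD(g+X_M)$, where the random number of steps $M$ has generating function proportional to $\Pi'''$. This function is not constant, because $\Lambda>1$ requires sites with $z\ge4$.

In the Poisson case, $X_M$ is a difference of Poisson variables with means $\lambda P$ and $\lambda Q$. Put $\tilde D(x)=E_uD(x+X_M)$. The $P$-derivative of $\tilde D(g)$ is $\lambda[\tilde D(g+1)-\tilde D(g-1)]$. By Lemma 2 this is negative when $\tilde D(g)=0$.

In the polynomial case, we use the following elementary fact. A real polynomial with positive leading coefficient and no zero in the open right half-plane is a product of linear and quadratic factors with nonnegative coefficients.

Applied to $\Pi'''$, this writes $M$ as a sum of independent variables $M_j$ with values in $\{0,1,2\}$, none identically zero. Accordingly $X_M=\sum_jY_j$, where the $Y_j$ are independent walks with $M_j$ steps.

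Fix $j$, and let $\mu_0,\mu_1,\mu_2$ be the weights of $M_j$. The generating function of $Y_j$ is $\mu_0+\mu_1t+\mu_2t^2$ with $t=Ps+Q/s$. Since $\mathrm{Re}\,t=(P+Q/|s|^2)\,\mathrm{Re}\,s$, it has no zero with $\mathrm{Re}\,s>0$. Multiplying by $s^2$ and factoring again shows that each $Y_j$ is a finite sum of the kind in Lemma 2. That lemma therefore applies to

$$
D_j(y)=E_uD\Big(g+y+\sum_{i\ne j}Y_i\Big).
$$

Now let $\tau_j(y)=\partial_P\ln\Pr(Y_j=y)$. At those points among $y=-2,-1,0,1,2$ that have positive probability, its values are respectively

$$
-\frac2Q,\qquad-\frac1Q,\qquad \frac{2\mu_2PQ}{\mu_0+2\mu_2PQ}\Big(\frac1P-\frac1Q\Big),\qquad\frac1P,\qquad\frac2P .
$$

These are strictly increasing, so we may extend $\tau_j$ to a strictly increasing function on the real line.

If $\partial_u^2f=0$, then $E\,D_j(Y_j)=0$ for every $j$. Since $Y_j$ takes at least two values, $D_j$ changes sign from positive to negative at a finite point $y_j$. Hence

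$$
\partial_PE_uD(g+X_M)=\sum_jE\big[\tau_j(Y_j)D_j(Y_j)\big]=\sum_jE\big[(\tau_j(Y_j)-\tau_j(y_j))D_j(Y_j)\big]<0 .\qquad ∎
$$

*Proof of Theorem 2.* Here $f$ and $G$ are smooth. Suppose that $G'(u)=0$ at some $u>0$, and put $g=G(u)$. Then $f(u,g)=u$ and $\partial_uf(u,g)=1$. We claim that $\partial_u^2f(u,g)<0$.

For $g\ge0$ this is Lemma 1. Suppose that $g<0$ and $\partial_u^2f(u,g)\ge0$. By Lemma 3, $\partial_u^2f(\cdot,g)$ can cross zero only downward, so $f(\cdot,g)$ is convex on $[0,u]$. It then lies above its tangent at $u$, which is the diagonal, and so $f(0,g)\ge0$. This contradicts $f(0,g)<f(0,0)=0$ and proves the claim.

Therefore $G''(u)=-\partial_u^2f/\partial_gf>0$. Every stationary point of $G$ in $(0,1)$ is a strict minimum, so there is at most one. By oddness and the proof of Theorem 1, $G$ has exactly one stationary point $u_-$ in $(-1,0)$, and it is a maximum.

By Eq. (5), $u(h)$ rises continuously to $u_-$ as $h$ rises to $h_*=1+G(u_-)$. It then jumps to the root $u_+>u_0$ of $G(u_+)=G(u_-)$, and is continuous afterwards. ∎

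The breaks reported near the critical point in Ref. [9] are thus absent from the infinite-volume curve, for every $Z$, $c$ and $\sigma$. For other degree distributions, several jumps can survive in the infinite system.

**Proposition 1.** *For every $\sigma>0$ and every integer $L\ge1$, there is a distribution with $L$ distinct coordination numbers for which $m(h)$ has at least $L$ jumps.*

*Proof.* Put $\varepsilon=1/(2L)$. Let $\rho$ give weight $\varepsilon_j$ to $n_j=N^j$, where $\varepsilon_j=\varepsilon$ for $j<L$ and $\varepsilon_L=1-(L-1)\varepsilon$. Write Eq. (4) as $P=F(P,g)$ with $F=(1+f)/2$, and let $P(g)$ be its smallest root.

Set $y_j=(j-\tfrac12)\varepsilon$ and $g_j=n_j(1-2y_j)$. For fixed $P<1/2$ with $P\ne y_j$, the law of large numbers gives

$$
F(P,g_j)\to(j-1)\varepsilon+\varepsilon_j\mathbf 1_{\{P>y_j\}}\qquad(N\to\infty).
$$

Indeed, at this field the sites with fewer than $n_j$ children are up and those with more are down, with probability tending to one.

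Put $P_j^\pm=y_j\pm\varepsilon/4$. For large $N$ we then have:

- $F(P_j^-,g_j)<P_j^-$, so $P(g_j)<P_j^-$.
- $F(P_j^+,g)>P_j^+$ for all $g\ge g_j$, so $P(g)\neq P_j^+$ there.
- $P(g_{j+1})\ge F(0,g_{j+1})>P_j^+$ for $j<L$.

Thus $P(g)$ jumps over $P_j^+$ in $[g_j,g_{j+1})$ for each $j<L$. Since $P(g)\to1$ as $g\to\infty$, it also jumps over $P_L^+$ in $[g_L,\infty)$. ∎

### C. Dilute Bethe lattice and its sublattices

**Lemma 4.** *The sequence $\ell_n$ is strictly increasing.*

*Proof.* The increments $\delta_j=\psi(j)-\psi(j-1)$, $j\ge1$, decrease strictly to zero. For integer $x$,

$$
x\psi(x)=\sum_{j\ge1}(\delta_j-\delta_{j+1})V_j(x),\qquad V_j(x)=\min(x^2,j|x|).
$$

The second difference of $V_j$ is $2$ for $|x|<j$, is $1-j$ for $|x|=j$, and is zero otherwise. Hence

$$
E_0V_j(X_{n+1})-E_0V_j(X_n)=\Pr(|X_n|<j)-(j-1)\Pr(X_n=j).
$$

The interval $(-j,j)$ contains $j-1$ integers of the same parity as $j$, each at least as likely as $j$. The right side is therefore nonnegative, and it equals 1 for $j>n$. ∎

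Thus $\Lambda$ is strictly increasing in both $c$ and $Z$, and so is $\sigma_c$ wherever it is positive. For $Z\le3$ there is never a jump. For $Z\ge4$, a jump occurs at weak disorder exactly when $c>c^*(Z)$. By Eq. (9), the ratio $r=c^*/(1-c^*)$ is the unique positive root of

$$
\sum_{n=3}^{Z-1}\binom{Z-1}{n}(a_n-1)\,r^n=1 .\tag{11}
$$

| Lattice | Threshold equation | Threshold |
|---|---|---|
| $Z=4$ | $r^3=2$ | $c^*\approx0.5575$ |
| $Z=5$ | $2r^3+\tfrac12r^4=1$ | $c^*\approx0.428$ |
| $Z=6$ | $5r^3+\tfrac52r^4+\tfrac78r^5=1$ | $c^*\approx0.348$ |
| Poisson | $\lambda e^{-\lambda}[I_0(\lambda)+I_1(\lambda)]=1$ | $\lambda^*\approx1.85$ |

The first row recovers Ref. [8]. The last row follows from $\Pr(X=k)=e^{-\lambda}I_k(\lambda)$, where $I_k$ is the modified Bessel function. The same value is known as the critical connectivity of random threshold networks [16].

The critical line can be written as $E|X|-1=E[|X|\,\mathrm{erfc}(|X|/\sqrt2\sigma_c)]$. The left side vanishes linearly at $c^*$. The right side is $\exp[-(1+o(1))/2\sigma_c^2]$ as $\sigma_c\to0$. Therefore, for every $Z\ge4$,

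$$
\sigma_c\sim\Big[2\ln\frac1{c-c^*}\Big]^{-1/2}\qquad(c\downarrow c^*).\tag{12}
$$

This quantifies the almost vertical onset noted for $Z=4$ in Ref. [8].

For $Z=4$ and $c=0.8$, Eq. (8) reads $\Lambda=0.48\,\psi(1)+0.384\,[\psi(2)+\psi(3)]$. This equals about $1.01$ at $\sigma=1.2$ and $0.89$ at $\sigma=1.6$. Its root is $\sigma_c\approx1.24$, which corrects the value $1.6$ quoted in Ref. [9].

We next find how the jump is shared near the critical point. Define

$$
\kappa=-\tfrac16\partial_u^3f(0,0)=-\frac1{24}\sum_n\rho_n\,n(n-1)\,E_0[X_{n-2}D(X_{n-2})].
$$

Since $xD(x)<0$ for $x\ne0$, we have $\kappa>0$ along the whole critical line.

**Corollary 2.** *On a dilute Bethe lattice with $c>c^*$, as $\sigma\uparrow\sigma_c$, the jump of the sublattice with $1\le z\le Z$ satisfies*

$$
\Delta m_z\simeq\pi_z\,\frac{z\,\ell_{z+1}}{z+1}\,\sqrt{\frac{3(\Lambda-1)}{\kappa}} .\tag{13}
$$

*Proof.* The function $G$ is analytic in $(u,\sigma)$ and odd in $u$. It is strictly increasing at $\sigma_c$, so $u_\pm\to0$ and $h_*\to1$. Expanding at the origin,

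$$
\partial_gf(0,0)\,G(u)=-(\Lambda-1)u+[\kappa+O(\Lambda-1)]u^3+O(u^5).
$$

Thus $u_-\simeq-\sqrt{(\Lambda-1)/3\kappa}$ and $u_+\simeq-2u_-$. By Eq. (6) and the symmetry of $w$,

$$
\partial_uf_z(0,1)=\tfrac z2E_0w(1+X_{z-1})=\tfrac z2E_0w(X_z)=\frac{z\,\ell_{z+1}}{z+1}.
$$

Substituting in Eq. (4) gives the result. ∎

By Lemma 4, the weight per site in Eq. (13) increases strictly with $z$. This makes precise the finding of Ref. [9] that both abundance and large $z$ favor a sublattice. Abundance alone does not decide the matter. For $Z=4$ and $4/7\le c<3/5$, the $z=2$ sublattice is the most populous. Yet at the critical point $\Delta m_3/\Delta m_2>3c/[4(1-c)]\ge1$.

Triggering can be measured by applying a small extra field to one sublattice only, since such a field can start avalanches only there. Differentiating Eq. (4) shows that the share of sublattice $z$ in the diverging susceptibility as $h\uparrow h_*$ is

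$$
t_z=\frac{\rho_{z-1}\,\partial_gf_{z-1}(u_-,h_*-1)}{\partial_gf(u_-,h_*-1)} .
$$

On the critical line this is proportional to $\rho_{z-1}E_0\psi'(X_{z-1})$. For $Z=4$ and $c\downarrow c^*$ we obtain $t_2,t_4\to0$ and $t_3/t_1\to3\cdot2^{-1/3}$. The shares of $z=3$ and $z=1$ then approach about 70% and 30%. The $z=4$ sites, although necessary for the jump, have a vanishing share.

### D. Cubic lattice

There is no exact recursion on $\mathbb Z^d$. We instead compare the sublattices by a local modification, a version of the finite-energy argument of percolation theory [17].

**Theorem 3.** *Consider the dilute RFIM on $\mathbb Z^d$ with $0<c<1$ and $\sigma>0$. For every $b>0$ there is $C>0$ such that, for all $1\le z\le2d$ and $-b\le h<h'\le b$,*

$$
C\,[m(h')-m(h)]\le m_z(h')-m_z(h)\le m(h')-m(h).\tag{14}
$$

*In particular, each $m_z$ with $z\ge1$ has exactly the same discontinuity points as $m$.*

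*Proof.* Let $p$ be the probability that the origin is occupied, down at $h$, and up at $h'$. Let $p_z$ be the probability of the same event with $z_0=z$. The increments in Eq. (14) are $2p/c$ and $2p_z/c$. The upper bound is immediate, and we must show that $p_z\ge Cp$. The positive constants $C_i$ below depend only on $d,c,\sigma,b$.

Relax the state at $h$ under the field $h'$ by parallel updates. If the origin flips, there are two cases.

*Case 1: no neighbor flips strictly before the origin.* Then $h_0\in(k-h',k-h]$ for some integer $|k|\le2d$. This has probability at most $C_1(h'-h)$.

On the other hand, suppose that the origin is occupied and has exactly $z$ occupied neighbors, all with fields below $-b-2d$. These neighbors never flip in $[-b,b]$. The origin then flips between $h$ and $h'$ whenever $h_0\in(z-h',z-h]$. Thus $p_z\ge C_2(h'-h)$.

*Case 2: some neighbor flips strictly before the origin.* Let $y$ be a neighbor that flips at the earliest step. Let $B$ consist of the origin and its neighbors other than $y$, and put $s_v=c_vS_v(h)\in\{-1,0,1\}$ for $v\in B$. In particular $s_0=-1$.

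For a fixed site $y$ and pattern $s$, consider the model on $\mathbb Z^d\setminus B$ with the sites of $B$ frozen at the values $s$. Let $A(y,s)$ be the event that, in this model, $y$ is occupied, down at $h$, and up at $h'$. This event depends only on variables outside $B$.

Case 2 implies $A(y,s)$ for the realized $y$ and $s$. Indeed, freezing spins at their final values does not change the state at $h$, by monotonicity. The true and frozen relaxations at $h'$ then agree until $y$ flips.

Now choose a reference pattern $s^*$ equal to $-1$ at the origin and at $z-1$ other sites of $B$, and to zero on the rest. We claim that

$$
\Pr A(y,s)\le C_3\Pr A(y,s^*).\tag{15}
$$

A frozen pattern acts only by shifting the Gaussian fields of the finitely many sites adjacent to $B$, each by at most $2d$. The points $k-h$ and $k-h'$, with $|k|\le2d$, cut the line into intervals. The event depends on each shifted field only through the interval that contains it.

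The bounded intervals lie in $[-b-2d,b+2d]$, where the shifted Gaussian densities have bounded ratios. The two unbounded intervals have probabilities bounded below under every such shift. The probability of each interval therefore changes by at most a bounded factor, which proves Eq. (15).

Finally, impose the following conditions inside $B$:

- The occupied sites are exactly those with $s_v^*=-1$.
- The occupied neighbors of the origin in $B$ have fields below $-b-2d$.
- The field at the origin satisfies $z-2-h'<h_0\le z-h'$.

These conditions have probability at least $C_4$ and are independent of $A(y,s^*)$. When they hold together with $A(y,s^*)$, the origin has $z$ occupied neighbors. No site of $B$ can flip at a field up to $h'$ before $y$ does, so $y$ behaves as in the frozen model. At $h'$ the origin flips once $y$ is up. The origin is thus down at $h$ and up at $h'$, and $p_z\ge C_4\Pr A(y,s^*)$.

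Summing over the two cases and the finitely many pairs $(y,s)$ gives

$$
p\le\Big(\frac{C_1}{C_2}+2d\,3^{2d}\,\frac{C_3}{C_4}\Big)p_z .\qquad ∎
$$

The isolated sites have the smooth magnetization $m_0(h)=(1-c)^{2d}\psi(h)$. The constant in Eq. (14) can be chosen uniformly for $\sigma$ in a compact subset of $(0,\infty)$. Any critical exponent governing the jump or the increments of $m$ is therefore shared by every sublattice with $z\ge1$.

## V. Conclusion

On a Bethe lattice with any distribution of coordination numbers, the single inequality $E[X\,\mathrm{erf}(JX/\sqrt2\sigma)]>1$ decides whether the hysteresis curve has a jump. On every dilute Bethe lattice the jump is unique, and the phase boundary and near-critical sublattice weights are explicit. Several macroscopic jumps can occur for other distributions, but only if some coordination numbers are at least six.

On the dilute cubic lattice the sublattices with $z\ge1$ necessarily jump together, with comparable sizes. Theorem 3 does not prove that a jump exists there, and we leave that question open. We also do not treat finite-size rounding or field distributions with more than one peak.
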